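# A short construction of a weird continuum without the complex Stone–Weierstrass property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hart and Kunen proved from $\diamondsuit$ that there is a hereditarily separable, hereditarily Lindelöf continuum which has no totally disconnected perfect subset and on which the complex Stone–Weierstrass theorem fails. We give a short, self-contained proof. The space is cut out of a polydisc by explicit conditions, so that every perfect subset contains the boundary of an analytic disc. Such a boundary is connected and obeys the maximum principle, which gives both conclusions at once. The proof also shows that the complex Stone–Weierstrass theorem fails on every perfect subset.

## 1. Introduction

All spaces are Hausdorff. A set is *perfect* if it is closed, nonempty and has no isolated points. A *continuum* is a compact connected space with more than one point. HS and HL mean hereditarily separable and hereditarily Lindelöf.

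A compact space is *weird* if it has perfect subsets (that is, it is not scattered) and none of them is totally disconnected. A compact space $X$ has the *complex Stone–Weierstrass property* (CSWP) if every subalgebra of $C(X)=C(X,\mathbb C)$ that separates points and contains the constants is dense.

### Known results

Rudin showed that the CSWP fails for compact spaces containing a Cantor set [7] and holds for scattered ones [8]. By work of Hoffman and Singer [4], it fails for those containing $\beta\mathbb N$. Kunen showed that it holds for compact ordered spaces without Cantor subsets [5], and extended this to compact subspaces of products of three ordered spaces [6]. Our subject is the following theorem.

**Theorem (Hart and Kunen [2, Theorem 1.6]).** *Assuming $\diamondsuit$, there is a weird space that is HS and HL and fails the CSWP.*

Their example is connected. They also showed that under PFA there is no weird HL space [2, Theorem 1.1], and that CH suffices for a separable first countable weird continuum [3]. To my knowledge, the proof in [2] is the only previous proof of the theorem above.

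### What is new

Write $D$, $\Delta$ and $\mathbb T$ for the open unit disc, the closed unit disc and the unit circle. A *polynomial* on $\Delta^{\omega_1}$ is a complex polynomial in finitely many of the coordinates $x_\xi$. We give a simpler proof of a stronger statement.

**Theorem A.** *Assume $\diamondsuit$. There is an HS and HL continuum $X\subseteq\Delta^{\omega_1}$ such that, for every perfect $F\subseteq X$,*

1. *$F$ contains a continuum, and*
2. *the polynomials are not dense in $C(F)$.*

A continuum is perfect, and the polynomials separate points and contain the constants. So $X$ is weird and fails the CSWP, which is the Hart–Kunen theorem. In [2], assertion 2 is proved only for $F=X$.

We keep the outline of [2]. At each of $\omega_1$ stages, a function peaking at one point is used to replace that point by a circle, and $\diamondsuit$ controls the closed sets. Lemma 3 below is the irreducibility argument of [2], which follows Džamonja and Kunen [1]. There are three simplifications.

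* **One formula replaces the Blaschke product.** The hardest step of [2], its Lemma 3.3, constructs an infinite Blaschke product and estimates its modulus and argument. We use $\exp(it\log\log(i/w))$ for a generic $t>0$. A single $t$ serves countably many closed sets, so the diagonalization through nested perfect sets in [2] also disappears.
* **The peak functions are explicit.** We need no theory of peak sets, no polynomial approximation and no induction to show that points are peak points.
* **One analytic disc gives both connectedness and the failure of the CSWP.** This replaces the connectedness inductions of [2, §2] and the measures, $L^\infty$ isomorphisms and $H^\infty$ boundary values of [2, §4].

Besides $\diamondsuit$ and basic topology, we use only the Baire category theorem and first-course complex analysis.

**Notation.** For a sequence $x$, write $x|\alpha=(x_\xi)_{\xi<\alpha}$. For a set $F$ of sequences, write $F|\alpha=\{x|\alpha:x\in F\}$. Recall that $\Delta^\alpha$ is compact and metrizable for $\alpha<\omega_1$. Let $R=\{w\in\mathbb C:\operatorname{Re}w>0\}$.

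## 2. Two preliminaries

### An oscillating function

The principal logarithm maps the upper half-plane into itself. Hence
$$L(w)=\log\log(i/w)$$
is holomorphic on $R$, with $\operatorname{Im}L>0$. (Double logarithms are a familiar source of slowly oscillating functions, for instance of functions of vanishing mean oscillation.)

As $w\to0$ in $R$, the number $\zeta=\log(i/w)$ satisfies $\operatorname{Re}\zeta\to+\infty$ and $0<\operatorname{Im}\zeta<\pi$. Therefore
$$\operatorname{Re}L(w)=\log|\zeta|\to+\infty,\qquad \operatorname{Im}L(w)=\arg\zeta\to0. \tag{1}$$
For $t>0$ put $H_t=e^{itL}$. This function maps $R$ holomorphically into $D$, and $|H_t(w)|\to1$ as $w\to0$. Consequently
$$\Gamma_t=\{(w,H_t(w)):w\in R\}\ \cup\ (\{0\}\times\mathbb T)$$
is closed in $(R\cup\{0\})\times\Delta$.

**Lemma 1.** *Suppose we are given countably many sequences in $R$ that tend to $0$. There is a $t>0$ such that, for each given sequence $(w_n)$, every point of $\mathbb T$ is a cluster point of $(H_t(w_n))$.*

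*Proof.* Fix one of the sequences and put $s_n=\operatorname{Re}L(w_n)$. By (1), $s_n\to\infty$, and $H_t(w_n)-e^{its_n}\to0$ for each $t$. For a nonempty open arc $J\subseteq\mathbb T$ and $m\in\mathbb N$, the set
$$\{t>0: e^{its_n}\in J\text{ for some }n\ge m\}$$
is open. It is dense in $(0,\infty)$, because $t\mapsto e^{its_n}$ maps any given open interval onto $\mathbb T$ once $n$ is large. Let $J$ range over a countable base of arcs, $m$ over $\mathbb N$, and $(w_n)$ over the given sequences. By Baire's theorem, some $t$ lies in all the resulting sets. ∎

### Guessing closed sets

The principle $\diamondsuit$ provides sets $A_\alpha\subseteq\alpha$, for $\alpha<\omega_1$, such that for every $A\subseteq\omega_1$ the set $\{\alpha:A\cap\alpha=A_\alpha\}$ meets every closed unbounded subset of $\omega_1$. We use it only through the following standard consequence.

**Lemma 2.** *There are closed sets $C_\alpha\subseteq\Delta^\alpha$, for $1\le\alpha<\omega_1$, such that every closed $F\subseteq\Delta^{\omega_1}$ satisfies $F|\alpha=C_\alpha$ for some $\alpha$.*

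*Proof.* Fix a countable base for $\Delta$. A *box* is a subset of $\Delta^{\omega_1}$ obtained by restricting finitely many coordinates to members of this base. List the boxes as $B_\eta$, $\eta<\omega_1$, and put
$$C_\alpha=\Big(\Delta^{\omega_1}\setminus\bigcup_{\eta\in A_\alpha}B_\eta\Big)\Big|\,\alpha .$$
For a closed unbounded set of $\alpha\ge1$, the $B_\eta$ with $\eta<\alpha$ are exactly the boxes that restrict only coordinates below $\alpha$. Given $F$, let $A=\{\eta:B_\eta\cap F=\emptyset\}$, and take such an $\alpha$ with $A\cap\alpha=A_\alpha$. Then $\bigcup_{\eta\in A_\alpha}B_\eta=\{x:x|\alpha\notin F|\alpha\}$, so $C_\alpha=F|\alpha$. ∎

## 3. The construction

For each $\alpha<\omega_1$ fix positive weights $c_{\alpha\xi}$, $\xi<\alpha$, with finite sum. We shall choose a point $p^\alpha\in\Delta^\alpha$ and a number $t_\alpha>0$. They determine a continuous function of the coordinates below $\alpha$,
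$$u_\alpha(x)=\sum_{\xi<\alpha,\ |p^\alpha_\xi|=1}c_{\alpha\xi}\,\big(1-\overline{p^\alpha_\xi}\,x_\xi\big),$$
and a condition on the coordinates up to and including $\alpha$:
$$(u_\alpha(x),\,x_\alpha)\in\Gamma_{t_\alpha}. \tag{$E_\alpha$}$$

Each term of the sum is $0$ if $x_\xi=p^\alpha_\xi$ and lies in $R$ otherwise. So $u_\alpha$ takes its values in $R\cup\{0\}$, and $(E_\alpha)$ defines a closed set. The condition says that $x_\alpha=H_{t_\alpha}(u_\alpha(x))$ if $u_\alpha(x)\neq0$, and that $|x_\alpha|=1$ if $u_\alpha(x)=0$.

For $\alpha\le\omega_1$ let
$$Y_\alpha=\{x\in\Delta^\alpha: x\text{ satisfies }(E_\xi)\text{ for all }\xi<\alpha\},\qquad Y=Y_{\omega_1}.$$
These sets are compact. The sum $u_0$ is empty, so $Y_1=\mathbb T$. Each $Y_\alpha$ with $\alpha\ge1$ is uncountable, since any $x_0\in\mathbb T$ can be extended to a point of $Y_\alpha$ one coordinate at a time. Moreover,
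$$\text{if }p^\alpha\in Y_\alpha,\text{ then }p^\alpha\text{ is the only zero of }u_\alpha\text{ in }Y_\alpha. \tag{2}$$
Indeed, $u_\alpha(p^\alpha)=0$. Suppose that $x\in Y_\alpha$ first differs from $p^\alpha$ at coordinate $\xi$. Then $u_\xi$ has the same value at both points, and both satisfy $(E_\xi)$. Since $x_\xi\ne p^\alpha_\xi$, that value must be $0$, and so $|p^\alpha_\xi|=1$. Thus $u_\alpha(x)$ has a term in $R$, and $u_\alpha(x)\in R$.

**Choosing $p^\alpha$ and $t_\alpha$.** Let $p^0$ be the empty sequence and $t_0=1$. For $1\le\xi\le\alpha\le\omega_1$ with $\xi$ countable, write
$$Q_{\xi,\alpha}=\{x\in Y_\alpha:x|\xi\in C_\xi\}.$$
At stage $\alpha$, where $1\le\alpha<\omega_1$, the countably many sets $Q_{\xi,\alpha}$ are already defined. Each is second countable, so it has only countably many isolated points. We may therefore proceed as follows.

* **(P)** Choose $p^\alpha\in Y_\alpha$ that is not an isolated point of any $Q_{\xi,\alpha}$. If $Q_{\alpha,\alpha}$ is uncountable, choose it in $Q_{\alpha,\alpha}$.
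* **(T)** For each $\xi$ with $p^\alpha\in Q_{\xi,\alpha}$, choose a sequence $(q_n)$ in $Q_{\xi,\alpha}\setminus\{p^\alpha\}$ that converges to $p^\alpha$. By (2), $(u_\alpha(q_n))$ lies in $R$ and tends to $0$. Obtain $t_\alpha$ by applying Lemma 1 to these sequences.

This completes the construction.

## 4. Two properties of $Y$

First, a closed set is determined by any projection that was guessed correctly.

**Lemma 3.** *If $F\subseteq Y$ is closed and $F|\alpha=C_\alpha$, then $F=\{x\in Y:x|\alpha\in C_\alpha\}$.*

*Proof.* We show by induction that $F|\beta=Q_{\alpha,\beta}$ for $\alpha\le\beta\le\omega_1$. The set $F|\beta$ is compact and contained in $Q_{\alpha,\beta}$, and equality holds for $\beta=\alpha$.

Let $\beta>\alpha$ be a limit and $x\in Q_{\alpha,\beta}$. By induction, every proper initial segment of $x$ extends to a point of $F|\beta$. Since $F|\beta$ is closed, it contains $x$.

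For the successor step, let $(y,z)\in Q_{\alpha,\beta+1}$, so that $y\in Q_{\alpha,\beta}=F|\beta$. If $y\ne p^\beta$, then by (2) the point $(y,z)$ is the only extension of $y$ in $Y_{\beta+1}$, so it lies in $F|(\beta+1)$.

If $y=p^\beta$, then $z\in\mathbb T$. Let $(q_n)$ be the sequence chosen for $Q_{\alpha,\beta}$ in (T). The points $\big(q_n,H_{t_\beta}(u_\beta(q_n))\big)$ lie in $F|(\beta+1)$ by the previous case, and they cluster at $(y,z)$ by the choice of $t_\beta$. Hence $(y,z)\in F|(\beta+1)$. ∎

Second, the fibre over each $p^\alpha$ contains the boundary of an analytic disc. The disc is obtained by dropping the single condition $(E_\alpha)$.

**Lemma 4.** *For each $\alpha<\omega_1$, the set $\{x\in Y:x|\alpha=p^\alpha\}$ contains a continuum $K_\alpha$ such that*
$$\max_{x\in K_\alpha}|\overline{x_\alpha}-g(x)|\ge1\quad\text{for every polynomial }g.$$

*Proof.* We define a map $\varphi:D\to\Delta^{\omega_1}$ with holomorphic coordinates $\varphi_\beta$, such that each $\varphi(z)$ satisfies $(E_\beta)$ for all $\beta\ne\alpha$. Start with
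$$\varphi(z)|\alpha=p^\alpha,\qquad \varphi_\alpha(z)=z.$$
The conditions with $\beta<\alpha$ hold because $p^\alpha\in Y_\alpha$.

Let $\beta>\alpha$, and suppose the coordinates below $\beta$ are defined. The function $f(z)=u_\beta(\varphi(z)|\beta)$ is a uniformly convergent sum of holomorphic functions, so it is holomorphic. Its values lie in $R\cup\{0\}$. By the open mapping theorem, either $f(D)\subseteq R$ or $f\equiv0$. Put $\varphi_\beta=H_{t_\beta}\circ f$ in the first case and $\varphi_\beta\equiv1$ in the second. In both cases $(E_\beta)$ holds.

For $0<r<1$, let $M_r$ be the closure of $\{\varphi(z):r<|z|<1\}$, and put
$$K_\alpha=\bigcap_{0<r<1}M_r .$$
As a decreasing intersection of compact connected sets, $K_\alpha$ is compact and connected. For each $\lambda\in\mathbb T$ it contains a point with $x_\alpha=\lambda$, namely any cluster point of $\varphi(s\lambda)$ as $s\uparrow1$. So $K_\alpha$ is a continuum.

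Every $x\in K_\alpha$ satisfies $x|\alpha=p^\alpha$ and all $(E_\beta)$ with $\beta\neq\alpha$, because these conditions are closed. It also satisfies $(E_\alpha)$, because $u_\alpha(x)=0$ and $|x_\alpha|=1$. Hence $K_\alpha\subseteq Y$.

Finally, suppose that $|\overline{x_\alpha}-g(x)|<1$ on $K_\alpha$. Since $|x_\alpha|=1$ there, the polynomial $G(x)=1-x_\alpha g(x)$ satisfies $|G|<1$ on $K_\alpha$. By compactness, $|G|<1$ on some $M_r$. The holomorphic function $G\circ\varphi$ then has modulus less than $1$ for $r<|z|<1$, but it equals $1$ at $z=0$. This contradicts the maximum principle. ∎

## 5. Proof of Theorem A

Let $F\subseteq Y$ be closed. By Lemma 2, fix $\alpha$ with $F|\alpha=C_\alpha$. By Lemma 3, $F=\{x\in Y:x|\alpha\in C_\alpha\}$, and
$$F\text{ is the only closed subset of }Y\text{ whose projection to }\Delta^\alpha\text{ is }C_\alpha. \tag{3}$$

**$Y$ is HL.** The set $F$ is the preimage of a closed subset of the metrizable space $\Delta^\alpha$, so it is a $G_\delta$ in $Y$. Thus every open subset of $Y$ is $\sigma$-compact, hence Lindelöf, and $Y$ is HL.

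**$Y$ is HS.** Given $S\subseteq Y$, let $F$ be its closure. Choose a countable $S_0\subseteq S$ such that $S_0|\alpha$ is dense in $S|\alpha$. The closure of $S_0$ projects onto $C_\alpha$, so it equals $F$ by (3). Thus $S_0$ is dense in $S$.

**Perfect sets.** Let $F$ be perfect. Suppose that $y$ is an isolated point of $C_\alpha$. Then $U=\{x\in F:x|\alpha=y\}$ is nonempty and open in $F$. For $x\in U$, the closed set $(F\setminus U)\cup\{x\}$ projects onto $C_\alpha$, so it equals $F$ by (3). Hence $U=\{x\}$, which is impossible because $F$ is perfect.

So $Q_{\alpha,\alpha}=C_\alpha$ is a nonempty compact space without isolated points, and is therefore uncountable. By (P), $p^\alpha\in C_\alpha$. Hence $F$ contains the whole fibre over $p^\alpha$, and with it the continuum $K_\alpha$. By Lemma 4, the function $x\mapsto\overline{x_\alpha}$ is at distance at least $1$ from the polynomials in $C(F)$.

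We have shown that $Y$ is HS and HL and that its perfect subsets satisfy assertions 1 and 2. These properties pass to closed subspaces, so the continuum $X=K_0$ is as required. ∎

**Corollary.** *A closed subspace of $X$ has the CSWP if and only if it is countable.*

*Proof.* A countable compact space is scattered, and compact scattered spaces have the CSWP by Rudin's theorem [8]. Now let $F\subseteq X$ be closed and uncountable. Since $X$ is HL, the union of the countable relatively open subsets of $F$ is countable, and its complement $P$ in $F$ is perfect. The polynomials are not dense in $C(P)$, so by Tietze's theorem they are not dense in $C(F)$. ∎
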